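# Induced interaction and two-body problem of impurity atoms in a dipolar Fermi gas beyond the single-loop order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-dipolar impurities in a polarized dipolar Fermi gas interact through its density fluctuations. This interaction has been described by a single fermion loop on a deformed Fermi surface, which gives an anisotropic Ruderman-Kittel-Kasuya-Yosida (RKKY) potential. That description omits terms of the same order as the deformation. We obtain the complete potential to first order in the dipolar coupling, in closed form at all momenta and distances. It has a non-oscillating $1/r^3$ tail which the single loop lacks. At nonzero temperature we determine this tail to all orders in both the dipolar and the impurity coupling, for any mass ratio. The complete potential reverses the splitting of the $p$-wave channels at every energy, and gives identical fermionic impurities a nonzero cross section at threshold. We also bound the critical coupling for the first bound state analytically.

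## I. Introduction

The dipole-dipole interaction (DDI) elongates the Fermi surface of a polarized Fermi gas [1]. The effect has been observed with erbium atoms [2] and with polar molecules [3]. Degenerate mixtures of dipolar and non-dipolar atoms are also available [4], so one may ask what interaction such a medium induces between foreign atoms.

In an ideal Fermi gas the weak-coupling answer is the RKKY potential [5]. Its extension to strong impurity coupling has been studied theoretically [6,7] and experimentally [8], and a dipolar impurity in an ideal gas has been treated recently [9].

For a dipolar medium, Nakano, Miyakawa and Yabu [10] evaluated one fermion loop with an ellipsoidal dispersion. They obtained an RKKY potential in rescaled coordinates and studied its bound states and scattering. The deformation is, however, a first-order effect of the DDI, and a direct term and an exchange vertex arise at the same order. The direct term is contained in the ring approximation used for collective modes of mixtures [11], and the first-order self-energy is known [12]. The full first-order static response is known analytically for the Coulomb gas [13]. To our knowledge it has not been obtained for the three-dimensional dipolar gas.

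In the present paper we calculate this response and the resulting potential. We then derive the long-distance law without truncating either coupling. An induced interaction that depends on direction at vanishing momentum is known for a dipolar condensate in Bogoliubov theory [14]. Our all-order derivation combines the thermodynamic treatment of induced interactions [15] with a chain decomposition familiar from classical polar fluids [16].

Section II defines the model, and Sec. III gives the induced interaction. Sections IV and V treat bound states and scattering. Section VI gives estimates for a Dy-K mixture, and Sec. VII is a summary. The integrals are evaluated in the appendices. We set $\hbar=k_B=1$ and write $\sum_{\mathbf k}=\int d^3k/(2\pi)^3$.

## II. Effective Hamiltonian

We use the model of Ref. [10]. Dipolar fermions of mass $m_1$ are coupled to impurities of mass $m_2$ at positions $\mathbf R_i$:

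$$
H=\sum_{\mathbf k}\frac{k^2}{2m_1}c^\dagger_{\mathbf k}c_{\mathbf k}
+\frac12\sum_{\mathbf k,\mathbf k',\mathbf q}V_{dd}(\mathbf q)\,c^\dagger_{\mathbf k}c^\dagger_{\mathbf k'+\mathbf q}c_{\mathbf k'}c_{\mathbf k+\mathbf q}
+\sum_{i=1,2}\Big[\frac{P_i^2}{2m_2}+g\,\hat n(\mathbf R_i)\Big]. \tag{1}
$$

Here $V_{dd}(\mathbf q)=4\pi d^2(\cos^2\theta_{\mathbf q}-1/3)$, with angles measured from the polarization axis $z$ and the usual convention $V_{dd}(0)=0$. The contact coupling is $g=2\pi a_{12}(m_1^{-1}+m_2^{-1})$. We define

$$
N_F=\frac{m_1k_F}{2\pi^2},\qquad \eta=\frac{2m_1d^2k_F}{9\pi},\qquad\text{so that}\quad 4\pi d^2N_F=9\eta . \tag{2}
$$

The Hartree-Fock energy is $\epsilon_{\mathbf k}=k^2/2m_1-\sum_{\mathbf k'}V_{dd}(\mathbf k-\mathbf k')f_{\mathbf k'}$, where $f$ is the occupation number. To first order the chemical potential is unchanged, and the Fermi surface lies at $k_F[1+\eta P_2(\cos\theta_{\mathbf k})]$ [12]. The deformation parameter of Ref. [10] is thus $\beta=1-\eta+O(\eta^2)$.

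## III. Induced interaction between two impurity atoms

### A. Complete first-order potential

At order $g^2$ the induced potential is $V(\mathbf r)=g^2\sum_{\mathbf q}e^{i\mathbf q\cdot\mathbf r}\Pi(\mathbf q)$, where $\Pi$ is the static density response. The sum of all diagrams with at most one DDI line is [17]

$$
\Pi(\mathbf q)=\sum_{\mathbf k}D_{\mathbf k}+V_{dd}(\mathbf q)\Big(\sum_{\mathbf k}D_{\mathbf k}\Big)^2-\sum_{\mathbf k,\mathbf k'}V_{dd}(\mathbf k-\mathbf k')D_{\mathbf k}D_{\mathbf k'}, \tag{3}
$$

expanded to order $d^2$, with $D_{\mathbf k}=(f_{\mathbf k-\mathbf q/2}-f_{\mathbf k+\mathbf q/2})/(\epsilon_{\mathbf k-\mathbf q/2}-\epsilon_{\mathbf k+\mathbf q/2})$. The single-loop (SL) theory keeps only the first term and takes $\epsilon_{\mathbf k}$ to be ellipsoidal.

Let $Q=q/2k_F$ and

$$
L(Q)=\ln\Big|\frac{1+Q}{1-Q}\Big|,\qquad F(Q)=\frac12+\frac{1-Q^2}{4Q}L,
$$

$$
K(Q)=\int_0^{L}t\coth t\,dt=\frac{L^2}{2}+L\ln(1-e^{-2L})-\frac12{\rm Li}_2(e^{-2L})+\frac{\pi^2}{12}.
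$$

We evaluate Eq. (3) at $T=0$ in Appendix A. For $Q\ne1$ the result through first order in $\eta$ is

$$
\Pi(\mathbf q)=-N_F\big[F(Q)-9\eta\,h(Q)P_2(\cos\theta_{\mathbf q})\big], \tag{4}
$$

$$
h(Q)=\frac13+\frac1{6Q^2}-\frac{3-10Q^2+9Q^4}{36Q^3}L+\frac{3+Q^4}{24Q^2}L^2-\frac{K}{3Q}. \tag{5}
$$

The limiting forms are

$$
h=\frac23-\frac{8}{15}Q^2+\cdots\quad(Q\ll1),\qquad h=-\frac{2}{135Q^4}+\frac{8}{1575Q^6}+\cdots\quad(Q\gg1). \tag{6}
$$

At $Q=1$ there is an integrable singularity $-L/18$, which represents the displacement of the Kohn anomaly.

To the same order the SL response is $-N_FF\big(Q(1-\eta P_2)\big)$. It corresponds to

$$
h_{\rm SL}=\tfrac19QF'(Q)=-\tfrac{2}{27}Q^2+\cdots . \tag{7}
$$

This is negative for all $Q>0$ and vanishes at $Q=0$, whereas $h(0)=2/3$. The ring approximation adds $2F^2/3$ to $h_{\rm SL}$. It recovers $h(0)$ and is close at small $Q$, with $-14/27$ in place of $-8/15$. It retains a spurious $Q^{-2}$ decay at large $Q$.

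The Fourier transform of Eq. (4) is carried out in Appendix B. With $x=2k_Fr$ and the spherical Bessel functions $j_l$, it is

$$
V(\mathbf r)=-\frac{g^2m_1k_F^4}{\pi^3}\big[w(x)+\eta\,W(x)P_2(\cos\theta_{\mathbf r})\big],\qquad w=\frac{j_1(x)}{x^2},\qquad W=\frac{9(3\Phi-x\Phi')}{x^3}, \tag{8}
$$

$$
\Phi=\frac23+\frac{3+x^2}{18}\cos x+\frac{x^2-24}{18x}\sin x+\frac{x(12+x^2)}{18}\,{\rm si}\,x+\frac{x^2}{2}Y-\frac12\Big(\frac{\Lambda}{x}\Big)'. \tag{9}
$$

Here ${\rm si}\,x=-\int_x^\infty t^{-1}\sin t\,dt$ and ${\rm Cin}\,x=\int_0^xt^{-1}(1-\cos t)\,dt$, and

$$
\Lambda(x)=\cos x\;{\rm Cin}\,2x-\sin x\;{\rm si}\,2x,\qquad Y(x)=\int_x^\infty\frac{\Lambda(t)+t\sin t}{t^3}\,dt .
$$

At large distances,

$$
W=\frac{\sin x}{x^2}+\frac{18+9\cos x}{x^3}+O\Big(\frac{\ln x}{x^4}\Big),\qquad
W_{\rm SL}=xw'=\frac{\sin x}{x^2}+\frac{4\cos x}{x^3}+O(x^{-4}). \tag{10}
$$

The common term $\sin x/x^2$ comes from expanding the direction-dependent Friedel wavelength. When $\eta x$ is not small, it should be absorbed into the argument of $w$ as in Ref. [10].

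The single loop therefore gives the correct wavelength. It gives a different anisotropy of the amplitude, and it misses the non-oscillating term $18/x^3$. It also fails at short distances, where $W\simeq-x/60$ while $W_{\rm SL}\simeq-1/(3x)$.

### B. Long-distance interaction to all orders

The non-oscillating term equals $(gN_Fd)^2(1-3\cos^2\theta_{\mathbf r})/r^3$. It is the DDI between two dressing clouds of $-gN_F$ atoms each. We now extend this statement to all orders.

Let $T>0$ and let $m_2$ be arbitrary. Replace the contact interaction by a smooth, rapidly decreasing potential $U$. Multiply $V_{dd}(\mathbf q)$ by a smooth, radial, rapidly decreasing cutoff equal to one at $q=0$.

Let $g_2(\mathbf r)$ be the normalized pair distribution of two distinguishable impurities. For fixed impurities, $g_2=e^{-V/T}$. Let $Z_1$ be the factor by which coupling one impurity multiplies the grand partition function, and define

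$$
\Delta N=T\frac{\partial\ln Z_1}{\partial\mu},\qquad \nu=\frac{\partial n}{\partial\mu},\qquad \varepsilon=\frac{4\pi}{3}d^2\nu,\qquad \kappa=\frac{1+2\varepsilon}{1-\varepsilon}.
$$

Thus $\Delta N$ is the number of atoms in the dressing cloud, and $\nu$ measures the compressibility of the interacting medium. We show that $g_2-1\simeq-V_{\rm tail}/T$, with

$$
V_{\rm tail}(\mathbf r)=\frac{d^2\Delta N^2}{(1-\varepsilon)^2}\;\frac{\kappa r_\perp^2-2z^2}{(\kappa r_\perp^2+z^2)^{5/2}}. \tag{11}
$$

Precisely, at every order in $U$ and $d^2$, the function $s^3[g_2(s\mathbf r)-1]$ tends to $-V_{\rm tail}(\mathbf r)/T$ as $s\to\infty$, as a distribution on $\mathbf r\neq0$.

Regard each imaginary-time diagram as a graph. Its nodes are the closed fermion loops and the two impurity world lines. Its edges are the $U$ and DDI lines. Then $Z_1^2(g_2-1)$ is the sum of connected graphs containing both impurities. In the Fourier transform, momentum $\mathbf q$ enters at one impurity and leaves at the other.

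First, every node is a bounded continuous function of its momenta. An impurity node is a Gaussian average of phase factors, so this is clear. In a loop with $l$ vertices, the time differences reduced to $(0,1/T]$ add up to at least $1/T$. One of them is therefore at least $1/(lT)$. Its propagator is bounded by a Gaussian in momentum, and all the others are bounded by one. The loop integral is thus bounded uniformly in the times and is continuous.

Next, choose a spanning tree and integrate over the momenta of the remaining edges, each of which supplies an integrable factor. The momentum of an edge is independent of these variables only if cutting that edge disconnects the graph. A DDI edge of this kind carries either zero momentum, and then the graph vanishes, or $\pm\mathbf q$. In the latter case we call it a bridge.

In a graph without bridges, the integrand is continuous at $\mathbf q=0$ for almost all values of the integration variables. By dominated convergence, the graph has a limit independent of $\hat{\mathbf q}$. The same holds when impurity nodes are replaced by external density vertices.

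Every other graph splits uniquely into a chain of bridge-free pieces joined by bridges. At $\mathbf q=0$ a density vertex is the conserved particle number. Its insertion in a loop is then independent of time and acts as $T\partial/\partial\mu$. The graphs of $Z_1$ and $n$ have no disconnecting DDI edge, because $V_{dd}(0)=0$. Hence each end of the chain sums to $Z_1\Delta N$, and each inner piece sums to $T\nu$.

Each bridge contributes $-V_{dd}/T$. Summing the geometric series gives

$$
-T\int d^3r\,e^{-i\mathbf q\cdot\mathbf r}(g_2-1)\ \xrightarrow{\,q\to0\,}\ {\rm const}+\frac{\Delta N^2\,V_{dd}(\hat{\mathbf q})}{1+\nu V_{dd}(\hat{\mathbf q})}
={\rm const}'+\frac{4\pi d^2\Delta N^2}{(1-\varepsilon)^2}\frac{q_z^2}{q_\perp^2+\kappa q_z^2}. \tag{12}
$$

The left side is bounded at each order, so the limit commutes with integration against a test function. Constants contribute only at $\mathbf r=0$. The transform of $4\pi/(q_\perp^2+\kappa q_z^2)$ is $(\kappa r_\perp^2+z^2)^{-1/2}$, and applying $-\partial_z^2$ yields Eq. (11).

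The impurities thus act as dipoles of moment $d\,\Delta N$ in a uniaxial medium. They attract for $\tan^2\theta_{\mathbf r}<2/\kappa$. This cone narrows as the mechanical instability $\varepsilon=1$ is approached.

The argument is order by order and does not establish convergence of the series. Its use at $T=0$ requires the usual Fermi-liquid assumption that the bridge-free parts remain continuous at $\mathbf q=0$. At order $g^2d^2$ no assumption is needed, since Eq. (10) confirms the result directly.

Under that assumption, Friedel's sum rule [18] gives $\Delta N=-\pi^{-1}\arctan(k_Fa_{12})+O(\eta)$ for fixed impurities with $a_{12}<0$. At resonance each impurity then carries half the dipole moment of a medium atom, to leading order in $\eta$.

## IV. Two-body bound states

As in Ref. [10], we insert the static potential into the Schrödinger equation, which is appropriate for heavy impurities. With $m_{22}=m_2/2$, the dimensionless Hamiltonian is

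$$
-\nabla_x^2-4G\,[w+\eta WP_2],\qquad G=\frac{g^2m_{22}m_1k_F^2}{8\pi^3}. \tag{13}
$$

By the Birman-Schwinger principle [19], a bound state exists exactly when $4Gb>1$. Here $b$ is the top of the spectrum of

$$
B_0+\eta B_1=(-\nabla^2)^{-1/2}(w+\eta WP_2)(-\nabla^2)^{-1/2}.
$$

The operator $B_0$ is compact because $w\in L^{3/2}$. Its largest eigenvalue belongs to an $s$ wave, since removing the centrifugal term lowers the energy. That eigenvalue is simple by uniqueness of the regular radial solution. The operator $B_1$ is bounded by Hardy's inequality, because $x^2W$ is bounded.

Regular perturbation theory therefore applies, and the first-order shift vanishes on averaging $P_2$. With the bounds of Appendix C we obtain

$$
G_{\rm crit}(\eta)=G_{\rm crit}(0)+O(\eta^2),\qquad 0.459<G_{\rm crit}(0)<0.479 . \tag{14}
$$

This excludes the values $0.488$ and $0.501$ extrapolated from finite systems at $\beta=1$ in Ref. [10]. It is compatible with the estimate $k_F|a_{12}|\simeq2.40\sqrt{m_1/m_2}$ of Ref. [8], which corresponds to $G\simeq0.46$. The physical coefficient of $\eta^2$ requires the second-order response, so neither the SL potential nor Eq. (8) determines it.

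## V. Two-body scattering

### A. Scattering amplitude

Consider an elastic collision $\mathbf k\to\mathbf k'$ with zero total momentum in the frame of the medium. No energy is transferred, so at order $g^2$ the static response gives the amplitude for any mass ratio. We neglect the damping of single impurities, as in Ref. [10], and measure $k$ in units of $k_F$. With $\mathbf q=\mathbf k'-\mathbf k$,

$$
f_{\mathbf k,\mathbf k'}=-\frac{m_{22}}{2\pi}g^2\Pi(\mathbf q)=|a_s|\big[F(Q)-9\eta h(Q)P_2(\cos\theta_{\mathbf q})\big],\qquad |a_s|=\frac{2G}{k_F}. \tag{15}
$$

At threshold $f=|a_s|(1-6\eta P_2)$, whereas the SL amplitude becomes isotropic. This is the known form of dipolar scattering [20], with an induced dipole length $9\eta|a_s|/2$.

For identical fermions the cross section is $\frac12\int d\Omega'\,|f_{\mathbf k,\mathbf k'}-f_{\mathbf k,-\mathbf k'}|^2$. We average it over incident directions. The two momentum transfers are orthogonal, so each $P_2^2$ averages to $1/5$ and their product averages to $-1/10$. The isotropic part of the difference is $|a_s|k^2\cos\theta/3$ at small $k$, where $\theta$ is the scattering angle. The leading terms for small $\eta$ and $k$ are therefore

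$$
\bar\sigma=\pi a_s^2\Big(\frac{216}{5}\eta^2+\frac{2}{27}k^4\Big). \tag{16}
$$

The SL theory contains only the second term.

### B. Partial-wave analysis

Define $f_{1m}=(4\pi)^{-1}\int d\Omega\,d\Omega'\,Y_{1m}^*(\hat{\mathbf k}')\,f_{\mathbf k,\mathbf k'}\,Y_{1m}(\hat{\mathbf k})$. Put $s=\sin(\theta/2)$, so that $Q=ks$, and let $\hat{\mathbf n}$ be the direction of $\mathbf k+\mathbf k'$. Then

$$
\hat k_z\hat k'_z=(1-s^2)\hat n_z^2-s^2\hat q_z^2 .
$$

The orientation averages are $\langle\hat q_z^2P_2(\hat q_z)\rangle=2/15$ and $\langle\hat n_z^2P_2(\hat q_z)\rangle=-1/15$. The anisotropic part drops out of the sum over $m$. It follows that

$$
f_{10}=|a_s|\Big(A_0+\frac{18}{5}\eta A_2\Big),\qquad f_{1,\pm1}=|a_s|\Big(A_0-\frac95\eta A_2\Big), \tag{17}
$$

$$
A_0=2\int_0^1s(1-2s^2)F(ks)\,ds,\qquad A_2=\int_0^1s(1+s^2)h(ks)\,ds .
$$

Appendix D shows that $A_2>0$ for every $k$. The $m=0$ channel is thus the most attractive one at all energies, to first order in $\eta$. Since $h_{\rm SL}<0$, the SL theory gives the opposite ordering at all energies, as seen in Table II of Ref. [10].

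At low energies $A_0\simeq k^2/18$ and $A_2\simeq1/2$. At threshold the $m=0$ channel therefore stays attractive, and the $m=\pm1$ channels become repulsive.

## VI. Experimental example

We take the $^{161}$Dy-$^{40}$K parameters of Ref. [10], namely $m_1d^2/3=131a_0$ and $k_F=1.81\times10^7\,{\rm m}^{-1}$. They give $\eta\simeq0.027$.

Although the deformation is below 3%, the tail along the polarization axis is $18\eta\simeq0.5$ times the amplitude of the RKKY oscillation. At a relative momentum of $0.2k_F$, the first term of Eq. (16) is about 260 times the second.

For $a_{12}=-100a_0$ one has $\Delta N\simeq-gN_F\simeq0.15$, which gives an induced moment of about $1.5\mu_B$. This is comparable to the bare moment of potassium. The model (1) omits that moment, and a comparison with experiment should include it.

## VII. Summary and outlook

We have obtained the complete induced interaction at order $g^2d^2$, Eqs. (4), (5), (8) and (9). We have also derived its long-distance form to all orders at nonzero temperature, Eq. (11). At low energies the anisotropy is governed by the dipole moments of the dressing clouds. They reverse the ordering of the $p$-wave channels and keep the fermionic cross section finite at threshold.

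These results suggest that a dilute gas of fermionic impurities pairs in the $m=0$ channel. Its transition temperature requires the frequency dependence of the response. That calculation and the second-order shift of $G_{\rm crit}$ remain open.

## Appendix A: Polarization function to first order

We set $m_1=k_F=1$. The first-order term is a scalar linear in the traceless tensor $d_id_j-d^2\delta_{ij}/3$, so it is proportional to $P_2(\cos\theta_{\mathbf q})$. It suffices to take $\mathbf q=2Q\mathbf e_z$. Write $z=k_z$, $\mathbf p=\mathbf k'-\mathbf k$, $u=p_z$, and

$$
\Delta(\mathbf k)=\theta(1-|\mathbf k-Q\mathbf e_z|)-\theta(1-|\mathbf k+Q\mathbf e_z|).
$$

At zeroth order $D_{\mathbf k}=-\Delta/(2Qz)$.

The constant $-1/3$ in $V_{dd}$ cancels between the last two terms of Eq. (3), and it does not affect the energy denominators. The numerators change by $\delta f=\eta P_2\,\delta(k-1)$, which leads to the integral ${\rm P}\!\int_{-1}^1P_2(t)\,dt/(t+Q)=P_2(Q)L-3Q$. Collecting terms,

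$$
h=F^2-\frac{P_2(Q)L-3Q}{18Q}+\frac{I}{64\pi^2Q^2},\qquad
I=\int d^3k\,\Delta(\mathbf k)\int d^3k'\,\Delta(\mathbf k')\frac{u^2}{p^2}\Big(\frac1{z^2}-\frac1{zz'}\Big). \tag{A1}
$$

The two parts of $I$ come from the energy denominators and from the exchange vertex.

### 1. Reduction to single integrals

The identity $u/(zz')=1/z-1/z'$ separates the two denominators. Using the symmetries $\mathbf k\leftrightarrow\mathbf k'$ and $\mathbf k\to-\mathbf k$,

$$
I=2\,{\rm P}\!\!\int_{\mathcal B}d^3k\Big(\frac{\varphi_2}{z^2}-\frac{2\varphi_1}{z}\Big),\qquad \varphi_n=\int d^3k'\,\Delta(\mathbf k')\frac{u^n}{p^2},
$$

where $\mathcal B$ is the unit ball centered at $Q\mathbf e_z$.

The vector $\mathbf T=\int d^3k'\Delta(\mathbf k')\,u\,\mathbf p/p^2$ satisfies $T_z=\varphi_2$ and $\nabla\cdot\mathbf T=-2\varphi_1$. The integrand is therefore $-\nabla\cdot(\mathbf T/z)-4\varphi_1/z$, and

$$
I=-2\,{\rm P}\!\oint_{\partial\mathcal B}\frac{\mathbf T\cdot\mathbf n}{z}\,dS-8\,{\rm P}\!\!\int_{\mathcal B}\frac{\varphi_1}{z}\,d^3k . \tag{A2}
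$$

The fluxes through the planes $z=\pm0$ cancel, because $\varphi_2/z$ is bounded and even in $z$.

For a single unit ball at the origin, with $\rho=|\mathbf k|$, symmetry gives

$$
\int d^3k'\frac{\mathbf p}{p^2}=-\nabla A(\rho),\qquad
\int d^3k'\frac{p_ip_j}{p^2}=\frac{4\pi}{9}\delta_{ij}+y(\rho)\Big(\hat k_i\hat k_j-\frac{\delta_{ij}}3\Big).
$$

Taking divergences gives $\nabla^2A=4\pi F(\rho)$ and $(\rho^3y)'=3\rho^3A'$. The regular solutions with $A(1)=0$ are the even functions

$$
A=\frac{\pi}{12}\Big[2(\rho^2-1)+8M(\rho)-\frac{\rho^4-6\rho^2-3}{\rho}L(\rho)\Big],\qquad
y=\frac{\pi}{12}\Big[3\rho^2+8-\frac3{\rho^2}+\frac{3(1-\rho^2)^3}{2\rho^3}L(\rho)\Big],
$$

where $M(\rho)=\ln|(\rho^2-1)/4|$.

A point of $\partial\mathcal B$ at height $z$ lies at distance $\sigma=\sqrt{1+4Qz}$ from the center of the other ball. With $\gamma=1-4Q^2$, we have there

$$
\mathbf T\cdot\mathbf n=\frac{4\pi}9(z-Q)-\frac{y(\sigma)}{24Q}\Big(\sigma^2+2+8Q^2-\frac{3\gamma^2}{\sigma^2}\Big).
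$$

On the slice of $\mathcal B$ at height $z$, use $d^2k_\perp=2\pi\rho\,d\rho$ about each center. This gives

$$
\int\varphi_1\,d^2k_\perp=2\pi\Big[(z+Q)A(\sigma)-\sum_\pm(Q\pm z)A(Q\pm z)\Big].
$$

Equation (A2) becomes $I=-4\pi(J_0+J_1+J_2)$. With $v=\sigma^2-1$,

$$
J_0=\frac{4\pi}{9}(2-QL),\qquad J_2=-4\int_{|1-Q|}^{1+Q}\frac{dz}{z}\sum_\pm(Q\pm z)A(Q\pm z),
$$

$$
J_1=\frac1Q\,{\rm P}\!\!\int_{|2Q-1|}^{2Q+1}\frac{2\sigma\,d\sigma}{v}\Big[(v+4Q^2)A(\sigma)-\frac{y(\sigma)}{24}\Big(\sigma^2+2+8Q^2-\frac{3\gamma^2}{\sigma^2}\Big)\Big].
$$

### 2. The integral $J_1$

Differentiation shows that the integrand of $12QJ_1/\pi$ has the primitive

$$
E(\sigma)L(\sigma)+16Q^2\big[M(\sigma)^2-L(\sigma)^2\big]+8(\sigma^2+4Q^2)M(\sigma)+\frac34v^2+\Big(\frac{14Q^2}3-\frac{67}{12}\Big)v-\frac{\gamma^2}{4\sigma^2},
$$

$$
E=-\frac38\sigma^5+\Big(4-\frac{7Q^2}3\Big)\sigma^3+\Big(\frac{21}4+41Q^2-6Q^4\Big)\sigma-\frac{1-5Q^2+12Q^4}{\sigma}+\frac{\gamma^2}{8\sigma^3}.
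$$

The primitive is even in $\sigma$, so the endpoints may be taken at $2Q\pm1$. There

$$
v=4Q(Q\pm1),\qquad M=\ln|Q(Q\pm1)|,\qquad L(\sigma)=\pm\ln|(Q\pm1)/Q|,
$$

$$
E=32Q+64Q^3-\tfrac{128}3Q^5\pm\big(8+\tfrac{224}3Q^2-64Q^4\big).
$$

Hence, with $L=L(Q)$,

$$
\frac{12}{\pi}J_1=\Big(\frac{16}Q+\frac{416}3Q-64Q^3\Big)L+\frac{256Q^2-128}{3}+X, \tag{A3}
$$

$$
X=64QL\ln Q+\tfrac{64}3(3+3Q^2-2Q^4)\ln|1-Q^2|+\tfrac{128}3Q^2(2Q^2-3)\ln Q .
$$

### 3. The integral $J_2$

Put $a=1+Q$, $b=1-Q$ and $c(t)=t^3(t-4)\ln|t/2|$. Then $12\rho A/\pi=2\rho(\rho^2-1)-c(1+\rho)+c(1-\rho)$, so that

$$
\frac3\pi J_2=4Q(1-Q^2)L-24Q^2+\sum_\pm\int_{|b|}^a\frac{dz}z\,[c(a\pm z)-c(b\pm z)].
$$

Substitute $t=a\pm z$ and use

$$
\frac{t^3(t-4)}{t-a}=\frac{a^3(a-4)}{t-a}+t^3+(a-4)(t^2+at+a^2).
$$

The upper endpoints are $t=2a$ and $0$, and the lower ones are $t=2$ and $2Q$. The terms containing $b$ follow by $Q\to-Q$. The polynomial parts contribute

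$$
\tfrac{16}3(2Q^4-3Q^2-3)\ln|1-Q^2|+\tfrac{16}3(3Q^3-7Q)L-\tfrac{32}3Q^2(2Q^2-3)\ln Q+\tfrac{20}3Q^2 .
$$

The pole parts contribute $(Q^4-6Q^2-3)(S_a-S_b)-8Q(S_a+S_b)$, where

$$
S_\alpha=\int_{|b|}^a\frac{dz}{z}\ln\frac{|\alpha^2-z^2|}{4}.
$$

Substituting $z^2=a|b|e^s$ with $|s|\le L$, and using $\sinh L=2Q/|ab|$, we find

$$
S_a-S_b=L^2,\qquad S_a+S_b=L\ln\frac{a^2b^2}4+2\int_0^L\ln\sinh t\,dt=2L\ln Q-2K .
$$

Therefore

$$
\frac{12}\pi J_2=4(Q^4-6Q^2-3)L^2+64QK+\Big(48Q^3-\frac{400}3Q\Big)L-\frac{208}3Q^2-X. \tag{A4}
$$

The term $X$ cancels between Eqs. (A3) and (A4), and

$$
I=-\frac{4\pi^2}3\Big[(Q^4-6Q^2-3)L^2+16QK+\frac{4(1-Q^4)}QL+4Q^2-8\Big]. \tag{A5}
$$

Inserting this into Eq. (A1) gives Eq. (5).

As an independent check, expanding the integrand of Eq. (A1) at large $Q$ gives $I=-(4\pi/3)^2\big(4Q^{-2}+\tfrac{24}{25}Q^{-4}+\cdots\big)$. This reproduces both large-$Q$ coefficients in Eq. (6).

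## Appendix B: Induced interaction potential

The angular integration gives Eq. (8) with $W=(18/\pi)\int_0^\infty Q^2j_2(Qx)h\,dQ$. This integral converges absolutely. Using $j_2(z)=3z^{-3}\int_0^zt^2j_0(t)\,dt-j_0(z)$, we obtain $W=9(3\Phi-x\Phi')/x^3$, where

$$
\Phi(0)=0,\qquad \Phi'=\frac{2x}\pi\int_0^\infty Qh\sin Qx\,dQ=\mathcal C[(Qh)'].
$$

Here $\mathcal C[f]=(2/\pi)\int_0^\infty f\cos Qx\,dQ$, understood as a distribution on $x>0$ with principal values at poles. Since $K'=(1+Q^2)L/[Q(1-Q^2)]$,

$$
(Qh)'=\frac56-\frac1{9(1-Q^2)}+\frac{L-2Q}{6Q^3}+\frac{L}{6Q}-\frac{2QL}3+\frac{Q^2-Q^{-2}}8L^2 . \tag{B1}
$$

We have $\mathcal C[1]=0$ and $\mathcal C[(1-Q^2)^{-1}]=\sin x$. The representation $L=2\int_0^\infty j_0(t)\sin Qt\,dt$ and the convolution theorem give

$$
\mathcal C[QL]=-2j_1,\qquad \mathcal C[L/Q]=-2\,{\rm si}\,x,\qquad
\mathcal C[L^2]=2\pi j_0-4\int_0^xj_0(t)j_0(x-t)\,dt=\frac{4\Lambda}x .
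$$

The remaining transforms are fixed by $\mathcal C[Q^2f]=-\mathcal C[f]''$ and decay at infinity:

$$
\mathcal C\Big[\frac{L-2Q}{Q^3}\Big]=\sin x+x\cos x+x^2\,{\rm si}\,x,\qquad
\mathcal C\Big[\frac{L^2}{Q^2}\Big]=\frac{4\Lambda}x-8\,{\rm si}\,x-8xY .
$$

The second is verified with $\Lambda''+\Lambda=-2j_0$. Adding the terms,

$$
\Phi'=\frac{\sin x}{18}+\frac{x\cos x}6+\frac{4+x^2}6\,{\rm si}\,x+\frac43j_1+xY-\frac{\Lambda}{2x}-\frac12\Big(\frac\Lambda x\Big)''.
$$

This is the derivative of Eq. (9). The expansion $\Lambda=\pi x/2-x^2+O(x^3)$ confirms $\Phi(0)=0$.

At large $x$, both $\Lambda$ and $\Lambda'$ are $O(\ln x)$. Integration by parts gives

$$
Y=\frac{\cos x}{x^2}+O\Big(\frac{\ln x}{x^3}\Big),\qquad {\rm si}\,x=-\frac{\cos x}{x}-\frac{\sin x}{x^2}+\frac{2\cos x}{x^3}+O(x^{-4}).
$$

It follows that

$$
\Phi=\frac23+\frac{\cos x}9+O\Big(\frac{\ln x}x\Big),\qquad \Phi'=-\frac{\sin x}9-\frac{2\cos x}{3x}+O\Big(\frac{\ln x}{x^2}\Big),
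$$

which yields Eq. (10). The limit $W\simeq-x/60$ at small $x$ follows from Eq. (6) and $\int_0^\infty z^{-2}j_2(z)\,dz=\pi/16$.

## Appendix C: Bounds on the critical coupling strength

At $\eta=0$ we have $G_{\rm crit}=1/(4b)$, where $b=\sup\int_0^\infty w\chi^2dx\big/\int_0^\infty\chi'^2dx$ over radial functions with $\chi(0)=0$.

For the lower bound, $b^2$ is at most the trace of $B_0^2$ in the $s$-wave sector. The radial Green function is $\min(x,x')$, so

$$
b^2\le\iint\min(x,x')^2w(x)w(x')\,dx\,dx'=2\int_0^\infty w\,(1-j_0)\,dx=2\int_0^\infty\frac{(x-\sin x)^2}{x^5}dx=\frac{4\ln2-1}6 .
$$

This gives $G_{\rm crit}>0.459$.

For the upper bound, integrate $\int_0^\infty j_1e^{-sx}dx=1-s\,{\rm arccot}\,s$ twice in $s$ to obtain

$$
N(s)\equiv\int_0^\infty w\,(1-e^{-sx})\,dx=\tfrac16\big[(3s+s^3)\,{\rm arccot}\,s-s^2+\ln(1+s^2)\big].
$$

The trial function $\chi=1-e^{-x}$ has $\int\chi'^2dx=1/2$ and

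$$
\int w\chi^2dx=2N(1)-N(2)=\frac{\pi+1}3-\frac73\arctan\frac12+\frac16\ln\frac45>0.2614 .
$$

Hence $b>0.5228$ and $G_{\rm crit}<0.479$.

## Appendix D: Sign of the $p$-wave splitting

For $Q<1$ we have $L^2=\sum_{n\ge1}\lambda_nQ^{2n}$, where $\lambda_n=(4/n)\sum_{j=1}^n(2j-1)^{-1}$ decreases with $n$. Also $L(1/Q)=L(Q)$. Write

$$
h=\frac23-\frac8{15}Q^2+\sum_{n\ge2}h_nQ^{2n}\quad(Q<1),\qquad h=\sum_{n\ge2}\tilde h_nQ^{-2n}\quad(Q>1).
$$

For $n\ge2$, Eq. (B1) gives

$$
(2n+1)h_n=-\frac19+\frac13\Big(\frac1{2n+3}+\frac1{2n+1}-\frac4{2n-1}\Big)+\frac{\lambda_{n-1}-\lambda_{n+1}}8\ \ge-\frac59,
$$

$$
(2n-1)\tilde h_n=-\frac19+\frac13\Big(\frac4{2n+1}-\frac1{2n-1}-\frac1{2n-3}\Big)+\frac{\lambda_{n-1}-\lambda_{n+1}}8\ \ge-\frac19 .
$$

In the second line the bracket is positive for $n\ge3$, and the full expression equals $-2/45$ for $n=2$. Let

$$
\delta=\frac59\sum_{n\ge2}\frac1{(2n+1)(2n+2)}=\frac59\Big(\ln2-\frac7{12}\Big)<0.062 .
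$$

For $k\le1$, termwise integration gives $A_2\ge\frac12-\frac29-2\delta>0$.

For $k>1$ we use $k^2A_2=\int_0^kQ(1+Q^2/k^2)h\,dQ$. On $Q<1$,

$$
\int_0^1Qh\,dQ\ge\frac15-\delta>0.138,\qquad \int_0^1Q^3h\,dQ\ge\frac7{90}-\delta>0 .
$$

The range $1<Q<k$ contributes at least

$$
-\frac29\sum_{n\ge2}\frac1{(2n-1)(2n-2)}=-\frac29(1-\ln2)>-0.069 .
$$

Thus $A_2>0$ for all $k$.
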